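# A determinant proof that the Neri–Santonastaso–Zullo codes are MRD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the quadrinomial codes of Neri, Santonastaso and Zullo are maximum rank distance codes. The proof compares two $2\times2$ determinants and quotes no earlier result on these codes. It works over every cyclic Galois extension of even degree in characteristic different from 2, which answers a question of those authors. The same formulas also give their equivalence classification, and an exact criterion for a larger family studied since.

## 1. The theorem and earlier proofs

Let $L/K$ be a cyclic Galois extension of degree $n=2t$, with $\operatorname{char}K\ne2$. Let $\sigma$ be any generator of its Galois group, and write
$$x_+=\sigma(x),\qquad x_-=\sigma^{-1}(x),\qquad \bar x=\sigma^t(x).$$
These three operations commute. For $h\in L$ with $h\bar h=-1$, put
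$$\psi(x)=\psi_{h,\sigma}(x)=x_++\bar x_-+hh_+\,\bar x_++\frac{h}{h_-}\,x_- .$$
In the notation of [NSZ], this is $x^\sigma+x^{\sigma^{t-1}}+h\sigma(h)x^{\sigma^{t+1}}+h\sigma^{-1}(h^{-1})x^{\sigma^{2t-1}}$.

A $K$-subspace of $\operatorname{End}_K(L)$ with minimum nonzero rank $d$ has dimension at most $n(n-d+1)$, by the Singleton bound. It is a *maximum rank distance* (MRD) code if equality holds.

A $K$-linear map $f:L\to L$ is *scattered* if, for every $c\in L$, the solutions of $f(x)=cx$ form a $K$-space of dimension at most one. In that case
$$\mathcal C_f=\{x\mapsto \alpha x+\beta f(x):\alpha,\beta\in L\}$$
has dimension $2n$ and its nonzero elements have rank at least $n-1$. So it is MRD, as observed by Sheekey [Sh].

**Theorem 1.** *The map $\psi_{h,\sigma}$ is scattered. Hence $\mathcal C_{h,\sigma}=\langle x,\psi_{h,\sigma}(x)\rangle_L$ is an MRD code with minimum distance $n-1$.*

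For $K=\mathbb F_q$ and $t\ge3$, this is the main theorem of [NSZ] (Theorem 3.8 in the arXiv version).

**Earlier proofs.** The case $t=3$ goes back to Bartoli, Zanella and Zullo [BZZ]. Longobardi and Zanella [LZ] proved the case $h\in\mathbb F_{q^t}$. Longobardi, Marino, Trombetti and Zhou [LMTZ] proved the case where $h\notin\mathbb F_{q^t}$ and $\sigma$ is the Frobenius map. The proof in [NSZ] quotes these last two theorems, and reaches the other generators through a field extension and a companion-matrix rank formula.

Smaldore, Zanella and Zullo [SZZ] later introduced a further parameter. The most recent proof I know is that of Giannoni, Grimaldi, Longobardi and Timpanella [GGLT], who treat a common generalization.

The direct proofs in [LZ, LMTZ, SZZ, GGLT] share one scheme. They start from $\psi(\gamma x)=\gamma\psi(x)$, decompose both $x$ and $\gamma$ over $\mathbb F_{q^t}$, and analyse the resulting system case by case. In [LMTZ] this takes five preliminary statements and three cases, the last of which is subdivided.

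**What is new.** We fix the slope $c$ and consider two solutions $x,y$ of $\psi(x)=cx$. An explicit multiple of $x\bar y-\bar xy$ turns out to be fixed by $\sigma$ and negated by $\sigma^t$, so it is zero. This identity replaces the decompositions and the case analysis, and it treats all $h$ and $\sigma$ at once.

Finiteness is never used, so Theorem 1 also answers the last open problem in [NSZ, §5]. Characteristic 2 has to be excluded, because there $\psi_{1,\sigma}$ vanishes on the fixed field of $\sigma^t$.

The splitting of $\psi$ into two summands in Step 1 comes from [LZ, LMTZ]. The easy Steps 0 and 4 also have counterparts in [LMTZ], and are proved here in full.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

**Step 0. The element $D=1-h_+h_-$ is nonzero.**

Otherwise $\sigma^2(h)=1/h$. Since $h\bar h=-1$, we have $h\ne\pm1$, so $\sigma^2(h)\ne h$. Now $\sigma^{2t}(h)=h$ forces $t$ to be even. Then $\bar h\in\{h,1/h\}$, and $h\bar h=-1$ gives $h^2=-1$. Thus $\sigma(h)=\pm h$ and $\sigma^2(h)=h$, a contradiction.

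**Step 1. Rewriting the equation $\psi(x)=cx$.**

Put
$$a=a(x)=x+hh_-\bar x,\qquad b=b(x)=h_+x+h\bar x .$$
Then
$$a-h_-b=Dx, \tag{1}$$
so $a$ and $b$ are not both zero when $x\neq0$.

We have $a_+=x_++hh_+\bar x_+$ and $b_-=hx_-+h_-\bar x_-$. Since $\bar h=-1/h$, we also have
$$\overline{\psi(x)}=\bar x_++x_-+\frac{x_+}{hh_+}+\frac{h_-}{h}\,\bar x_- .$$
Therefore
$$h_-\psi(x)=h_-a_++b_-,\qquad hh_+\overline{\psi(x)}=a_++h_+b_- . \tag{2}$$

Fix $c\in L$ and put $r=h_-c/D$. As $\bar D=-D/(h_+h_-)$, we have $\bar r=h_+\bar c/D$. If $\psi(x)=cx$, the left sides in (2) are $Drx$ and $Dh\bar r\bar x$. Solving for $a_+$ and $b_-$ gives
$$a_+=-h_+r\,x+h\bar r\,\bar x,\qquad b_-=r\,x-hh_-\bar r\,\bar x . \tag{3}$$

From now on, $x$ and $y$ are nonzero solutions for the same $c$. We must show that $y/x\in K$.

**Step 2. The element $\Omega=(r+\bar r)(x\bar y-\bar xy)$ is zero.**

By (3) and the definitions of $a$ and $b$,
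$$\begin{vmatrix}a(x)&a(y)\\ b(x)_-&b(y)_-\end{vmatrix}
=\begin{vmatrix}1&hh_-\\ r&-hh_-\bar r\end{vmatrix}\begin{vmatrix}x&y\\ \bar x&\bar y\end{vmatrix}=-hh_-\,\Omega,$$
$$\begin{vmatrix}a(x)_+&a(y)_+\\ b(x)&b(y)\end{vmatrix}
=\begin{vmatrix}-h_+r&h\bar r\\ h_+&h\end{vmatrix}\begin{vmatrix}x&y\\ \bar x&\bar y\end{vmatrix}=-hh_+\,\Omega.$$
The automorphism $\sigma$ sends the first left side to the second, and sends $hh_-$ to $hh_+$. Hence $\sigma(\Omega)=\Omega$, and so $\bar\Omega=\Omega$. But the definition of $\Omega$ gives $\bar\Omega=-\Omega$. Thus $\Omega=0$.

**Step 3. The factor $r+\bar r$ is nonzero.**

Suppose $\bar r=-r$. Then (3) reads $a_+=-rb$ and $b_-=ra$. By (1) and the first equation, $b\ne0$. Since $b=r_+a_+=-rr_+b$, we get $rr_+=-1$.

So $\sigma$ interchanges $r$ and $-1/r$, and therefore $-r=\bar r\in\{r,-1/r\}$. As $r\ne0$, this forces $r=\pm1$, which contradicts $\bar r=-r$.

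**Step 4. Conclusion.**

By Steps 2 and 3, $x\bar y=\bar xy$. That is, $y=\lambda x$ with $\bar\lambda=\lambda$. Replacing $x$ by $\lambda x$ multiplies the left sides in (3) by $\lambda_+$ and $\lambda_-$ respectively, and multiplies both right sides by $\lambda$. Hence
$$(\lambda_+-\lambda)\,a(x)_+=0=(\lambda_--\lambda)\,b(x)_- .$$
By (1), $\lambda_+=\lambda$ or $\lambda_-=\lambda$. In either case $\lambda\in K$. $\qquad\blacksquare$

## 3. The equivalence classification

In this section $K=\mathbb F_q$ and $t\ge5$. We reprove the equivalence results of [NSZ] (4.2, 4.3, 4.6 and 4.9 there). For $t=3,4$, see [GLT].

Two codes are *equivalent* if one is obtained from the other by applying a field automorphism to the coefficients and composing on both sides with invertible $K$-linear maps. We use one published result.

**Sheekey's criterion** [Sh, §5]. *For scattered $f$ and $g$, the codes $\mathcal C_f$ and $\mathcal C_g$ are equivalent if and only if the graphs of $f$ and $g$ lie in the same $\Gamma\mathrm L(2,L)$-orbit.*

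Put $G=\{l\in L: l\bar l=l\sigma^2(l)=1\}$. If $t\equiv2\pmod 4$, then $G=\{l:l^{q^2+1}=1\}$. Otherwise $G=\{\pm1\}$.

**Theorem 2** [NSZ]. *Let $h\bar h=k\bar k=-1$ and $\gcd(s,2t)=1$.*

1. *$\mathcal C_{h,\sigma}$ is not equivalent to a Gabidulin code or an $L$-linear twisted Gabidulin code. Up to equivalence, those of $L$-dimension two are the MRD codes $\mathcal C_g$ with $g=\sigma^s+\eta\sigma^{-s}$ and $\eta\in L$.*
2. *$\mathcal C_{h,\sigma}$ is equivalent to $\mathcal C_{k,\sigma^s}$ if and only if $s\equiv\pm1\pmod t$ and $\rho(h)/k\in G$ for some $\rho\in\operatorname{Aut}(L)$.*

For $s=-1$ and $s=t+1$, the condition in [NSZ] has $1/k$ in place of $k$. It is the same condition, because $1/k=-\bar k$.

*Proof.* Call $x\mapsto\delta f(\alpha x)$, with $\alpha\delta\ne0$, a *rescaling* of $f$. Rescaling or inverting $f$ gives an equivalent code. For $e=\pm1$, put
$$\varphi_{h,e}(x)=x_++\frac h{h_-}x_-+e\,(hh_+\bar x_++\bar x_-),$$
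so that $\varphi_{h,1}=\psi_{h,\sigma}$.

*The inverse.* Let $z=h_-\psi(x)/D$. Then (2) gives $a_+=h\bar z-h_+z$ and $b_-=z-hh_-\bar z$. Substituting in (1) yields $Dx=-h_-\varphi_{h,-1}(z)$. So $\psi_{h,\sigma}$ is bijective, and its inverse is a rescaling of $\varphi_{h,-1}$.

*Rescalings.* Write $k=lh$, so that $l\bar l=1$. Comparing coefficients, $\varphi_{h,e}(\alpha x)$ is a nonzero multiple of $\psi_{k,\sigma}(x)$ exactly when
$$e\bar\alpha=\sigma^2(\alpha),\qquad ll_+=\frac{\sigma^3(\alpha)}{\sigma(\alpha)},\qquad \frac{l_+}{l}=\frac{\alpha}{\sigma^2(\alpha)}. \tag{4}$$
These equations imply $l\sigma^2(l)=ll_+\,\sigma(l_+/l)=1$, so $l\in G$.

Conversely, let $l\in G$. If $l=\pm1$, then (4) holds with $e=\alpha=1$. Otherwise $t\equiv2\pmod4$, and Hilbert's Theorem 90 gives $\alpha\in\mathbb F_{q^4}^*$ satisfying the third equation. The other two then hold with $e=1$.

*Changing the generator.* Direct substitution gives
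$$\psi_{k,\sigma^{-1}}(kx)=k\,\varphi_{1/k,-1}(x).$$
For even $t$, choose $\omega\in\mathbb F_{q^4}^*$ with $\sigma^2(\omega)=-\omega$. Then
$$\psi_{k,\sigma^{t+1}}(k\omega x)=-k\omega_+\,\varphi_{1/k,e}(x),\qquad e=(-1)^{t/2}.$$
Recall that $1/k=-\bar k$ and $\sigma^{t-1}=(\sigma^{t+1})^{-1}$. It follows that $\mathcal C_{k,\sigma^s}$ is equivalent to $\mathcal C_{k,\sigma}$ whenever $s\equiv\pm1\pmod t$. This proves sufficiency in part 2.

*Necessity.* Let $g$ be $\sigma^s+\eta\sigma^{-s}$ or $\psi_{k,\sigma^s}$, and suppose that $\mathcal C_g$ is equivalent to $\mathcal C_{h,\sigma}$. By Sheekey's criterion, after replacing $h$ by some $\rho(h)$, the map $f=\psi_{h,\sigma}$ satisfies
$$g(\alpha x)+g(\beta f(x))=\gamma x+\delta f(x),\qquad \alpha\delta\ne\beta\gamma. \tag{5}$$

Grade $\operatorname{End}_K(L)$ by $\mathbb Z/t\mathbb Z$, with $L\sigma^j+L\sigma^{j+t}$ in degree $j$. Then $g$ has components only in degrees $\pm s$. The components of $f$ are $f_{(1)}=a_+$ and $f_{(-1)}=b_-/h_-$. Both are singular, since $\bar a=a/(hh_-)$ and $\bar b=-b/(hh_+)$. By (1), their kernels meet trivially.

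Suppose $s\not\equiv\pm1\pmod t$. Degree $0$ of (5) gives $\gamma=0$. Degree $1$ gives $\delta f_{(1)}(x)=g_{(2)}(\beta f_{(-1)}(x))$, and evaluating on $\ker f_{(-1)}$ gives $\delta=0$. This contradicts $\alpha\delta\ne\beta\gamma$.

So $s\equiv\pm1\pmod t$. The degrees $0,\pm1,\pm2$ are distinct because $t\ge5$. Hence, for $j=\pm1$,
$$g_{(j)}(\alpha x)=\delta f_{(j)}(x),\qquad g_{(j)}(\beta f_{(j)}(x))=0 .$$
In part 1, some $g_{(j)}$ is bijective. Since $f_{(j)}$ is singular and nonzero, this forces $\alpha=\beta=0$, a contradiction.

In part 2, changing the generator lets us assume $s=1$. Summing over $j$ gives $g(\alpha x)=\delta f(x)$, and then (5) gives $g(\beta f(x))=\gamma x$. As $(\alpha,\beta)\ne(0,0)$, the map $g$ is a rescaling of $f$ or of $f^{-1}$, and so of some $\varphi_{h,e}$. By (4), $k/h\in G$. $\qquad\blacksquare$

## 4. The two-parameter family

Return to a general extension $L/K$ as in Section 1. Let $m=\bar m\ne0$, and now assume only that
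$$\nu=h\bar h\in K^*,\qquad D=1+\nu^{-1}h_+h_-\ne0 .$$
The quadrinomials of [GGLT] are
$$\Psi(x)=m\,(x_+-\nu^{-1}hh_+\bar x_+)+\bar x_-+\frac h{h_-}x_- .$$
Put $W=\{w\in L^*:\bar w=-w\}$.

**Theorem 3.** *If $m\ne w_+/w$ and $\nu m\ne ww_+$ for all $w\in W$, then $\Psi$ is scattered. If $K$ is finite and $t\ge2$, the converse holds.*

Over finite fields with $t\ge3$, sufficient conditions of this kind are due to [SZZ] for $h=1$ and to [GGLT] for $\nu=\pm1$. Both papers give partial results on necessity. To my knowledge, the full converse is new.

*Proof.* Take $a=x-\nu^{-1}hh_-\bar x$, $b=h_+x+h\bar x$ and $r=h_-c/D$. Again $\bar r=h_+\bar c/D$. Identities (1) and (2) become
$$a+\nu^{-1}h_-b=Dx,\qquad h_-\Psi(x)=mh_-a_++b_-,\qquad hh_+\overline{\Psi(x)}=-\nu m\,a_++h_+b_- .$$
So $\Psi(x)=cx$ is equivalent to
$$\nu m\,a_+=h_+rx-h\bar r\bar x,\qquad b_-=rx+\nu^{-1}hh_-\bar r\bar x. \tag{6}$$

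The determinants in Step 2 are now $\nu^{-1}hh_-\Omega$ and $(\nu m)^{-1}hh_+\Omega$, so $m\Omega_+=\Omega$. If $\Omega\ne0$, then $m=w_+/w$ with $w=1/\Omega\in W$, which is excluded. If $\bar r=-r$, then (6) reads $\nu m\,a_+=rb$ and $b_-=ra$. As in Step 3, this gives $\nu m=rr_+$, which is also excluded. Step 4 now applies unchanged, so $\Psi$ is scattered.

For the converse, suppose first that $\nu m=ww_+$ with $w\in W$. Choose $c$ so that $r=w$. Then (6) reduces to the single equation $b_--wa=0$. The map $x\mapsto b_--wa$ takes values in $\{z:hh_-\bar z=\nu z\}$, which has $K$-dimension at most $t$. Its kernel therefore has dimension at least $t\ge2$, and $\Psi$ is not scattered.

Suppose next that $m=w_+/w$ with $w\in W$, and put
$$f(x)=\frac wh\Psi(x)=\frac{w_+}{h}x_++\frac w{h_-}x_--\frac{w_+h_+}{\nu}\bar x_++\frac wh\bar x_- .$$
Write $\operatorname{Tr}=\operatorname{Tr}_{L/K}$. By Galois invariance of the trace, exchanging $x$ and $y$ in $\operatorname{Tr}(yf(x))$ interchanges its first two terms and interchanges its last two. Hence the alternating forms
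$$B_u(x,y)=\operatorname{Tr}\big(u\,(xf(y)-yf(x))\big),\qquad u\in L,$$
satisfy $B_1=0$.

We finish with the standard Pfaffian argument. On a complement of $K$ in $L$, the Pfaffian of $B_u$ is homogeneous of degree $t$ in $2t-1>t$ variables. By the Chevalley–Warning theorem it has a nontrivial zero. So there are $u\notin K$ and $x\ne0$ with $B_u(x,\cdot)=0$.

The image of $y\mapsto xf(y)-yf(x)$ is then trace-orthogonal to both $1$ and $u$, so its kernel has dimension at least two. This kernel is the solution space of $\Psi(y)=cy$ for $c=\Psi(x)/x$. Thus $\Psi$ is not scattered. $\qquad\blacksquare$

## References

[BZZ] D. Bartoli, C. Zanella, F. Zullo, *A new family of maximum scattered linear sets in $\mathrm{PG}(1,q^6)$*, Ars Math. Contemp. 19 (2020). arXiv:1910.02278.

[GGLT] A. Giannoni, G. G. Grimaldi, G. Longobardi, M. Timpanella, *Generalizing a family of scattered quadrinomials in $\mathbb F_{q^{2t}}[X]$*, arXiv:2601.09415 (2026).

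[GLT] S. Gupta, G. Longobardi, R. Trombetti, *On the equivalence issue of a class of 2-dimensional linear maximum rank distance codes*, Linear Algebra Appl. 678 (2023), 33–56.

[LMTZ] G. Longobardi, G. Marino, R. Trombetti, Y. Zhou, *A large family of maximum scattered linear sets of $\mathrm{PG}(1,q^n)$ and their associated MRD codes*, Combinatorica 43 (2023). arXiv:2102.08287.

[LZ] G. Longobardi, C. Zanella, *Linear sets and MRD-codes arising from a class of scattered linearized polynomials*, J. Algebraic Combin. 53 (2021). arXiv:2007.01609.

[NSZ] A. Neri, P. Santonastaso, F. Zullo, *Extending two families of maximum rank distance codes*, Finite Fields Appl. 81 (2022), 102045. arXiv:2104.07602.

[Sh] J. Sheekey, *A new family of linear maximum rank distance codes*, Adv. Math. Commun. 10 (2016), 475–488.

[SZZ] V. Smaldore, C. Zanella, F. Zullo, *New scattered linearized quadrinomials*, Linear Algebra Appl. 702 (2024). arXiv:2402.14742.
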